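\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{Thm}{Theorem}
\renewcommand{\theThm}{\Alph{Thm}}
\newtheorem{Ques}[Thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dO}{d_\Omega}

\begin{document}

\title[Uniform domains in length spaces]{Characterizations of uniform domains in arbitrary length spaces, with sharp bounds in the doubling case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao, Guo, Huang and Wang [arXiv 2025] characterized uniform domains in doubling length spaces by linear local connectivity together with either the ball separation condition or the quasihyperbolic John condition. We extend both characterizations to all length spaces. The doubling of the space is replaced by V\"ais\"al\"a's naturality of the domain, which follows from doubling and is necessary for uniformity. The hypotheses on geodesics are reduced to a midpoint condition at one quasihyperbolic scale $L$, for which geodesics need not exist.

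In a $Q$-doubling space, the method gives a uniformity constant that is polynomial in $Q$ and linear in the connectivity constant, where the earlier bound was doubly exponential in both. We show that the joint dependence on $L$ and $Q$ is optimal up to an absolute factor in the exponent. Finally, we construct a locally compact quasihyperbolic John length space which is neither uniform nor Gromov hyperbolic. Thus naturality cannot be omitted, and a question of Zhou and Ponnusamy has a negative answer.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The subject of this paper is how uniformity of a domain can be read off from its quasihyperbolic geometry. For a proper subdomain $\Omega$ of a length space $(X,d)$, write $\dO(z)=d(z,\partial\Omega)$, and let $\sigma(x,y)$ be the \emph{inner distance}, that is, the infimum of the lengths $\ell(\gamma)$ of curves $\gamma$ from $x$ to $y$ in $\Omega$. We start with the basic definition.

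\begin{defn}\label{def:uniform}
Let $A\ge1$. A rectifiable curve $\gamma$ from $x$ to $y$ in $\Omega$ is a \emph{double $A$-cone curve} if
\[
\min\{\ell(\gamma[x,z]),\ell(\gamma[z,y])\}\le A\,\dO(z)\quad\text{for all }z\in\gamma.
\]
The domain is \emph{$A$-John} if any $x,y\in\Omega$ are joined by such a curve. It is \emph{$A$-uniform} if the curve can be chosen with $\ell(\gamma)\le A\,d(x,y)$, and \emph{$A$-inner uniform} if it can be chosen with $\ell(\gamma)\le A\,\sigma(x,y)$.
\end{defn}

Uniform domains go back to Martio and Sarvas \cite{MS}. Since the work of Gehring and Osgood \cite{GO}, they have been studied by means of the \emph{quasihyperbolic length} and the \emph{quasihyperbolic distance}
\[
\ell_k(\gamma)=\int_\gamma\frac{ds}{\dO},\qquad k(x,y)=\inf_\gamma\ell_k(\gamma),
\]
where $\gamma$ runs over the rectifiable curves from $x$ to $y$ in $\Omega$. A minimizer is a \emph{quasihyperbolic geodesic}, and $(\Omega,k)$ is \emph{geodesic} if minimizers always exist. A geodesic space is \emph{Gromov hyperbolic} if its geodesic triangles are uniformly thin.

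Bonk, Heinonen and Koskela \cite[Theorem 1.11 and Proposition 7.12]{BHK} showed that uniformity of a Euclidean domain amounts to Gromov hyperbolicity of $(\Omega,k)$ together with the first two of the following conditions.

\begin{defn}[LLC]\label{def:LLC}
Let $c\ge1$. We say that $\Omega$ is
\begin{description}
\item[$c$-LLC-1] if for all $z\in X$ and $r>0$, any two points of $\Omega\cap B(z,r)$ are joined by a curve in $\Omega\cap B(z,cr)$;
\item[$c$-LLC-2] if for all $z\in X$ and $r>0$, any two points of $\Omega\setminus\overline B(z,r)$ are joined by a curve in $\Omega\setminus\overline B(z,r/c)$;
\item[weakly $c$-LLC-2] if the preceding property holds whenever $z\in\Omega$ and $r\ge c\,\dO(z)$.
\end{description}
\end{defn}

In later work, Gromov hyperbolicity was replaced by more concrete properties of geodesics.

\begin{defn}\label{def:geod}
Let $a,b\ge1$. The domain $\Omega$ is \emph{quasihyperbolic $a$-John} if all its quasihyperbolic geodesics are double $a$-cone curves. It satisfies the \emph{$b$-ball separation condition} if, whenever $z$ lies on a quasihyperbolic geodesic from $x$ to $y$, every curve from $x$ to $y$ in $\Omega$ contains a point $w$ with $\sigma(z,w)<b\,\dO(z)$.
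\end{defn}

\begin{defn}\label{def:doubling}
Let $Q\ge2$. The space $X$ is \emph{$Q$-doubling} if no ball of radius $r$ contains more than $Q$ points with mutual distances at least $r/2$.
\end{defn}

Zhou and Ponnusamy \cite{ZP} introduced quasihyperbolic John spaces and proved that Gromov hyperbolic John spaces belong to this class. Guo, Huang and Wang \cite{GHW} proved that quasihyperbolic John domains in doubling length spaces are inner uniform and Gromov hyperbolic, provided $(\Omega,k)$ is geodesic. The corresponding result for uniform domains, which is our starting point, is due to Gao, Guo, Huang and Wang.

\begin{Thm}[{\cite{GGHW}}]\label{thm:A}
Suppose that $X$ is a $Q$-doubling length space, $\Omega\subsetneq X$ is a domain, and $(\Omega,k)$ is geodesic. Then, quantitatively, each of the following implies the others:
\begin{enumerate}
\item $\Omega$ is uniform;
\item $\Omega$ is LLC-1, weakly LLC-2, and satisfies the ball separation condition;
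\item $\Omega$ is LLC-1 and quasihyperbolic John.
\end{enumerate}
\end{Thm}

In \cite{GGHW}, item (2) is stated with LLC-2. Some weakening is needed for ``(1) $\Rightarrow$ (2)'', since $(0,\infty)\subset\IR$ is uniform but not LLC-2. The version stated above is a special case of our results.

The proof in \cite{GGHW} uses the doubling condition in several pigeonhole arguments. For a $c$-LLC-1 quasihyperbolic $a$-John domain, it shows that the quasihyperbolic geodesics are uniform curves with the constant
\begin{equation}\label{eq:old}
\exp\big(19a\,\kappa^{4\kappa^2+2}\big),\qquad \kappa=a\big(\lfloor Q^{\log_2(15ac)}\rfloor+1\big).
\end{equation}
Subsequent work has kept the doubling assumption. Li, Sheng and Wang \cite{LSW} proved that the length, diameter and distance versions of uniformity agree in doubling length spaces. Gao and He \cite{GH} obtained a nonlinear analogue of ``(2) $\Rightarrow$ (1)'' in such spaces, using the Gehring--Hayman inequality of \cite{GHW}. However, uniformity itself does not force any doubling, as the unit ball of an infinite dimensional Banach space shows. This leads to the following question.

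\begin{Ques}\label{ques}
Which property of the domain has to replace the doubling of the space in Theorem \ref{thm:A}? When the space is doubling, how large can the uniformity constant really be?
\end{Ques}

Our answer uses two notions. The first is due to V\"ais\"al\"a \cite{V92}. He formulated it for connected sets, but we only need curves.

\begin{defn}\label{def:natural}
Let $\psi:[0,\infty)\to[0,\infty)$ be nondecreasing. The domain $\Omega$ is \emph{$\psi$-natural} if every curve $\alpha$ in $\Omega$, with end points $x$ and $y$, satisfies
\[
k(x,y)\le\psi\Big(\frac{\diam\alpha}{\min_\alpha\dO}\Big).
\]
\end{defn}

Every proper subdomain of a doubling length space is natural (Lemma \ref{lem:doubling}). So are all uniform domains, and all convex proper subdomains of normed spaces. The second notion involves no geodesics and only one quasihyperbolic scale.

\begin{defn}\label{def:midpoint}
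Let $L\ge1$. The domain $\Omega$ satisfies the \emph{$L$-midpoint condition} if for all $x,y\in\Omega$ with $L\le k(x,y)<2L$, there is $m\in\Omega$ such that
\[
k(x,m)<L,\qquad k(m,y)<L,\qquad \dO(m)\ge2\min\{\dO(x),\dO(y)\}.
\]
\end{defn}

Our main theorem assumes no doubling, local compactness or completeness.

\begin{thm}\label{thm:main}
Let $\Omega$ be a proper subdomain of a length space, and consider the following statements:
\begin{enumerate}
\item $\Omega$ is uniform;
\item $\Omega$ is natural, LLC-1, weakly LLC-2, and satisfies the ball separation condition;
\item $\Omega$ is natural, LLC-1 and quasihyperbolic John;
\item $\Omega$ is natural, LLC-1, and satisfies the midpoint condition.
\end{enumerate}
Then {\rm(1)} and {\rm(4)} are quantitatively equivalent. If $(\Omega,k)$ is geodesic, then all four statements are quantitatively equivalent.

The same holds with ``inner uniform'' in {\rm(1)}, if LLC-1 is deleted and the diameters and balls in the definitions of naturality and weak LLC-2 are taken with respect to $\sigma$.
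\end{thm}

For the second part of Question \ref{ques}, let $\mathcal A(L,Q)$ be the infimum of the numbers $B$ with the following property: for every $c\ge1$, every $c$-LLC-1 domain which lies in a $Q$-doubling length space and satisfies the $L$-midpoint condition is $cB$-uniform.

\begin{thm}\label{thm:sharp}
Let $\Omega$ be a proper subdomain of a $Q$-doubling length space, and suppose that it satisfies the $L$-midpoint condition. Put
\[
A_0=27\,e^{4L}(56L)^{\log_2Q}.
\]
Then $\Omega$ is $A_0$-inner uniform. If it is also $c$-LLC-1, then it is $cA_0$-uniform. Moreover, there is an absolute constant $C$ such that for all $L,Q\ge C$,
\begin{equation}\label{eq:sharp}
C^{-1}(L+\log L\log Q)\le\log\mathcal A(L,Q)\le C(L+\log L\log Q).
\end{equation}
\end{thm}

If $(\Omega,k)$ is geodesic and $\Omega$ is quasihyperbolic $a$-John, one can take $L=6a\log(3a)$ (Lemma \ref{lem:tomid}). Hence, as a uniformity constant of the domain, \eqref{eq:old} improves to
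\begin{equation}\label{eq:new}
27c\,(3a)^{24a}\,Q^{\log_2(336a\log(3a))}.
\end{equation}
Examples \ref{ex:tunnel} and \ref{ex:wedge} show that any such bound must grow at least exponentially in $a$, and at least like a power of $Q$ when $a$ and $c$ exceed an absolute constant. We do not know whether $(3a)^{24a}$ can be lowered to $e^{Ca}$.

Our last result shows that naturality cannot be deleted from any of (2), (3) and (4), in either part of Theorem \ref{thm:main}.

\begin{thm}\label{thm:counter}
There are a complete length space $X$ and a domain $\Omega\subsetneq X$, homeomorphic to $\IR^2$ and with $\sigma=d$ on $\Omega$, such that:
\begin{enumerate}
\item $(\Omega,k)$ is geodesic and $\Omega$ is quasihyperbolic $1$-John;
\item $\Omega$ is LLC-1 and weakly LLC-2, and satisfies the ball separation and midpoint conditions;
\item $\Omega$ is not inner uniform, and $(\Omega,k)$ is not Gromov hyperbolic.
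\end{enumerate}
\end{thm}

Zhou and Ponnusamy \cite[Question 1.9]{ZP} asked whether quasihyperbolic John length spaces are Gromov hyperbolic. The answer is affirmative in doubling spaces by \cite{GHW}, and negative in general by Theorem \ref{thm:counter}. That ``(2) $\Rightarrow$ (1)'' needs some extra hypothesis was already indicated in \cite{GGHW} by means of V\"ais\"al\"a's broken tube \cite{V04}. That domain is not John, so it says nothing about (3).

The main step of the proofs is Lemma \ref{lem:lift}. Unlike \cite{GGHW}, we never compare two long geodesics. We discretize an arbitrary curve and repeatedly replace a point that is too close to the boundary by a midpoint of its two neighbours. The number of points never increases, and the displacements of each point are dominated by a geometric series. Thus the process stops, and it stays near the original curve. It resembles Birkhoff's curve shortening and Whitehead's peak reduction, and it needs neither doubling nor naturality.

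Naturality is applied afterwards, to the middle part of the resulting curve. This use of it follows Zhou and Rasila \cite{ZR}, who proved that a domain in a Banach space is uniform if and only if it is natural and diameter uniform. Their theorem assumes that good curves are given, whereas here the difficulty is to produce them.

\medskip
\textbf{Structure.} Section \ref{sec:elem} lists the standard estimates that we need, and the appendix contains their proofs. Theorem \ref{thm:main} and the upper bounds of Theorem \ref{thm:sharp} are proved in Section \ref{sec:proofs}. The examples in Section \ref{sec:examples} give Theorem \ref{thm:counter} and the lower bound in \eqref{eq:sharp}.

\smallskip
\textbf{Notations.} From now on, $X$ is a length space and $\Omega\subsetneq X$ is a nonempty connected open set. Open and closed balls are written $B(z,r)$ and $\overline B(z,r)$. Curves need not be injective, and a point on a curve is understood to come with a parameter value. Concatenation of curves is written as a product. The letter $\rho$ stands for either $d$ or $\sigma$, and ``uniform with respect to $\sigma$'' means inner uniform.

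\section{Some basic estimates}\label{sec:elem}

Let $\gamma$ be a rectifiable curve in $\Omega$ with an end point $x$, and let $z\in\gamma$. Since $\dO$ is $1$-Lipschitz, integration along $\gamma$ gives
\begin{equation}\label{eq:basic}
\ell(\gamma)\le\big(e^{\ell_k(\gamma)}-1\big)\dO(x)
\quad\text{and}\quad
\Big|\log\frac{\dO(z)}{\dO(x)}\Big|\le\ell_k(\gamma).
\end{equation}
In particular, $\sigma(x,y)\le e^{k(x,y)}\dO(x)$ for all $x,y\in\Omega$.

The next three lemmas are well known in various forms; compare \cite[Section 2]{GGHW} and \cite{V92}.

\begin{lem}\label{lem:local}
If $x\in\Omega$ and $d(x,y)<\frac12\dO(x)$, then $x$ and $y$ are joined in $\Omega$ by a double $1$-cone curve of length at most $2d(x,y)$ on which $\dO\ge\frac12\dO(x)$. Moreover, $k(x,y)<1$. The metrics $d$, $\sigma$ and $k$ are finite on $\Omega$ and induce the same topology.
\end{lem}

\begin{lem}\label{lem:cone}
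Let $a\ge1$. If a curve $\gamma$ starts at $x$ and $\ell(\gamma[x,z])\le a\,\dO(z)$ for all $z\in\gamma$, then
\begin{equation}\label{eq:cone}
\ell_k(\gamma)\le3a\log\Big(1+\frac{\ell(\gamma)}{\dO(x)}\Big).
\end{equation}
If $\Omega$ is $A$-uniform with respect to $\rho$, then for all $x,y\in\Omega$,
\begin{equation}\label{eq:kj}
k(x,y)\le6A\log\Big(1+\frac{A\rho(x,y)}{\min\{\dO(x),\dO(y)\}}\Big).
\end{equation}
\end{lem}

\begin{lem}\label{lem:doubling}
Let $X$ be $Q$-doubling and $0<s\le R$. Then every ball of radius $R$ is covered by at most $(2R/s)^{\log_2Q}$ balls of radius $s$. Moreover, $\Omega$ is $\psi$-natural with $\psi(u)=(8u+8)^{\log_2Q}$.
\end{lem}

The last lemma comes from the dyadic decomposition of Gehring and Osgood \cite{GO}. The polynomial bound in (b) will be used in Section \ref{sec:examples}.

\begin{lem}\label{lem:GO}
Suppose that $\Omega$ is $A$-inner uniform, and let $K=100A^3$. Then
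\begin{itemize}
\item[(a)] $\Omega$ is quasihyperbolic $4Ke^K$-John;
\item[(b)] $\Omega$ satisfies the $L$-midpoint condition for every $L\ge4K^2$.
\end{itemize}
\end{lem}

\section{Proofs of the characterizations}\label{sec:proofs}

\subsection{A lifting lemma}

In this subsection, $\Omega$ satisfies the $L$-midpoint condition, and nothing else is assumed. A \emph{chain} from $x$ to $y$ is a sequence $x=x_0,\dots,x_n=y$ in $\Omega$ with $k(x_{i-1},x_i)<L$ for all $i$. We call $t_i=\dO(x_i)$ the \emph{height} of $x_i$. Given a chain, we fix curves $\gamma_i$ from $x_{i-1}$ to $x_i$ with $\ell_k(\gamma_i)<L$ and call them its \emph{links}. By \eqref{eq:basic},
\begin{equation}\label{eq:link}
\ell(\gamma_i)\le e^L\min\{t_{i-1},t_i\}
\quad\text{and}\quad
\dO\ge e^{-L}\max\{t_{i-1},t_i\}\ \text{ on }\gamma_i.
\end{equation}

\begin{lem}\label{lem:lift}
Let $\alpha$ be a curve in $\Omega$ joining distinct points $x$ and $y$, and let $r>0$. Then there is a chain $x_0,\dots,x_n$ from $x$ to $y$ such that
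\begin{equation}\label{eq:drift}
\sigma(x_i,\alpha)<3e^{2L}r\quad\text{for all }i,
\end{equation}
and each index $i$ with $t_i<r$ has at least one of the following properties:
\begin{itemize}
\item[(I)] $t_j\ge\frac43t_{j-1}$ for all $1\le j\le i$;
\item[(II)] $t_j\ge\frac43t_{j+1}$ for all $i\le j\le n-1$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma \ref{lem:local}, $\alpha$ is uniformly continuous with respect to $k$. So there is a chain from $x$ to $y$ whose points lie on $\alpha$. We modify it step by step. Call an index $i$ \emph{bad} if $0<i<n$ and
\[
t_i<r\quad\text{and}\quad t_i<\tfrac43\min\{t_{i-1},t_{i+1}\}.
\]
Suppose that $i$ is bad, and note that $k(x_{i-1},x_{i+1})<2L$.

\smallskip
\textbf{Case 1:} $k(x_{i-1},x_{i+1})<L$. We delete $x_i$.

\smallskip
\textbf{Case 2:} $k(x_{i-1},x_{i+1})\ge L$. We replace $x_i$ by the point $m$ which the midpoint condition provides for $x_{i-1}$ and $x_{i+1}$. Since $i$ is bad and $k(x_i,m)\le k(x_i,x_{i-1})+k(x_{i-1},m)<2L$, we have
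\begin{equation}\label{eq:move}
\dO(m)>\tfrac32t_i\quad\text{and}\quad\sigma(x_i,m)\le e^{2L}t_i.
\end{equation}

In both cases the result is again a chain from $x$ to $y$. We repeat the operation as long as a bad index exists.

No entry is ever added. An entry is replaced only while its height is less than $r$, and each replacement multiplies this height by more than $3/2$. Hence each entry is replaced finitely often, and the process stops. For the same reason, the heights of the successive predecessors of a final entry have sum less than $r\sum_{j\ge0}(2/3)^j=3r$. The entry started on $\alpha$, so \eqref{eq:move} gives \eqref{eq:drift}.

Now let $t_i<r$ in the final chain. If $i=0$, then (I) holds trivially, and if $i=n$, then (II) does. Otherwise, as $i$ is not bad, $t_i\ge\frac43t_{i-1}$ or $t_i\ge\frac43t_{i+1}$. Assume the former. Then $t_{i-1}<t_i<r$. If $i-1>0$, then the fact that $i-1$ is not bad forces $t_{i-1}\ge\frac43t_{i-2}$. Induction gives (I). In the same way, the other alternative gives (II).
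\end{proof}

The two ends of this chain already satisfy the cone condition. Only its middle part remains to be controlled.

\begin{lem}\label{lem:glue}
Take the chain of Lemma \ref{lem:lift}, and put $I=\{i:t_i\ge r\}$.
\begin{itemize}
\item[(a)] If $I=\emptyset$, then $x$ and $y$ are joined by a double $4e^{2L}$-cone curve of length at most $8e^Lr$.
\item[(b)] If $I\ne\emptyset$, then $I=\{p,p+1,\dots,q\}$ for some $p\le q$. Let $\beta$ be a rectifiable curve from $x_p$ to $x_q$ in $\Omega$ on which $\dO\ge\mu>0$, and put $\lambda=8e^Lr+\ell(\beta)$. Then $x$ and $y$ are joined by a double $\max\{4e^{2L},\lambda/\mu\}$-cone curve of length at most $\lambda$.
\end{itemize}
\end{lem}

\begin{proof}
If $t_i<r$, then by (I) or (II), all earlier heights or all later heights are less than $r$. Thus $I$ is an interval. Put $\gamma=\gamma_1\cdots\gamma_n$ in case (a), and $\gamma=\gamma_1\cdots\gamma_p\,\beta\,\gamma_{q+1}\cdots\gamma_n$ in case (b).

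Each link listed in $\gamma$ has an end point $x_i$ with $t_i<r$. Suppose that $i$ satisfies (I). Then the links $\gamma_j$ with $j\le\min\{i+1,n\}$ form an initial subcurve of $\gamma$ which contains the given link. By \eqref{eq:link}, its length is at most
\[
e^L(t_0+\dots+t_i)\le4e^Lt_i<4e^Lr.
\]
For $z$ on the given link, \eqref{eq:link} now yields $\ell(\gamma[x,z])\le4e^Lt_i\le4e^{2L}\dO(z)$. If $i$ satisfies (II), the same holds for a terminal subcurve and for $\gamma[z,y]$.

These initial subcurves are nested, and so are the terminal ones. Hence the listed links have total length at most $8e^Lr$. Finally, for $z\in\beta$ we have $\ell(\gamma)\le\lambda\le(\lambda/\mu)\dO(z)$.
\end{proof}

The following consequence of Lemma \ref{lem:lift} is needed only for Theorem \ref{thm:sharp}. Its point is that the length bound is linear in $L$.

\begin{lem}\label{lem:ascent}
Let $R>0$, and suppose that $\dO(w)\ge R$ for some $w\in\Omega$. Then each $v\in\Omega$ is joined to a point $v^*$ with $\dO(v^*)\ge R$ by a curve of length at most $5LR$ on which $\dO\ge e^{-L}\dO(v)$.
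\end{lem}

\begin{proof}
We may assume that $\dO(v)<R$. Apply Lemma \ref{lem:lift} with $r=R$ to a curve from $v$ to $w$. If $t_1<R$, then the index $1$ cannot satisfy (II), because $t_n\ge R$. So in any case $t_1\ge\min\{\frac43t_0,R\}$.

Let $v_1$ be the first point of $\gamma_1$ with $\dO(v_1)=\min\{\frac43\dO(v),R\}$. On $\gamma_1[v,v_1]$ we have $e^{-L}\dO(v)\le\dO\le\dO(v_1)$. Therefore this subcurve has length at most $L\,\dO(v_1)$. Repeat the construction from $v_1$, and continue until a point $v^*=v_J$ of height $R$ is reached. The heights of $v_1,\dots,v_{J-1}$ are less than $R$ and form a geometric progression with ratio $4/3$. So the total length is at most $L(4R+R)$.
\end{proof}

\subsection{From geodesics to midpoints}

\begin{lem}\label{lem:tomid}
Suppose that $(\Omega,k)$ is geodesic. Then $\Omega$ satisfies the $L$-midpoint condition in each of the following cases:
\begin{itemize}
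\item[(a)] $\Omega$ is quasihyperbolic $a$-John, and $L=6a\log(3a)$;
\item[(b)] $\Omega$ is $\psi$-natural and weakly $c$-LLC-2, both with respect to $\rho$, it satisfies the $b$-ball separation condition, and $L=2\psi(4a(a+1))+1$, where $a=bc$.
\end{itemize}
\end{lem}

\begin{proof}
Let $L\le k(x,y)<2L$, let $\gamma$ be a quasihyperbolic geodesic from $x$ to $y$, and let $m$ bisect its quasihyperbolic length. Then
\begin{equation}\label{eq:half}
L/2\le k(x,m)=k(m,y)<L.
\end{equation}
Put $t=\min\{\dO(x),\dO(y)\}$. We assume that $\dO(m)<2t$ and contradict \eqref{eq:half}.

(a) By symmetry, let $\ell(\gamma[x,m])\le\ell(\gamma[m,y])$. Then \eqref{eq:cone} applies to $\gamma[x,m]$, whose length is at most $a\,\dO(m)<2a\,\dO(x)$. Thus $k(x,m)<3a\log(1+2a)\le L/2$.

(b) For $z\in\gamma$, $u\in\gamma[x,z]$ and $v\in\gamma[z,y]$, we have
\begin{equation}\label{eq:cigar}
\min\{\rho(u,z),\rho(v,z)\}\le a\,\dO(z).
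\end{equation}
Otherwise weak LLC-2, with the radius $a\,\dO(z)\ge c\,\dO(z)$, gives a curve from $u$ to $v$ on which $\sigma(\cdot,z)\ge\rho(\cdot,z)>b\,\dO(z)$. This violates ball separation for the geodesic $\gamma[u,v]$.

Taking $u=x$ and $v=y$ in \eqref{eq:cigar}, we see that $\dO\ge t/(a+1)$ on $\gamma$. Taking $z=m$, we see that one of the two halves of $\gamma$, say $\gamma[x,m]$, lies within $\rho$-distance $a\,\dO(m)<2at$ of $m$. Its $\rho$-diameter is then at most $4at$, and naturality gives $k(x,m)\le\psi(4a(a+1))<L/2$.
\end{proof}

\begin{rem}
The proof of (a) uses just one double $a$-cone geodesic for each pair with $k(x,y)<12a\log(3a)$. This local hypothesis can therefore replace the quasihyperbolic John condition in Theorem \ref{thm:main} and in \eqref{eq:new}.
\end{rem}

\subsection{Proofs of Theorem \ref{thm:main} and of the upper bounds}

\begin{proof}[Proof of Theorem \ref{thm:main}]
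We prove both parts together, with $\rho=d$ for the first and $\rho=\sigma$ for the second.

(1) $\Rightarrow$ (2), (3), (4): Let $\Omega$ be $A$-uniform with respect to $\rho$. By \eqref{eq:kj}, it is natural with respect to $\rho$, with $\psi(u)=6A\log(1+Au)$. It is $A$-inner uniform, so Lemma \ref{lem:GO} gives the midpoint condition and the quasihyperbolic $a$-John condition with $a=a(A)$. The latter implies $(a+1)$-ball separation, because each point $z$ of a geodesic lies within inner distance $a\,\dO(z)$ of one of its end points.

If $\rho=d$, two points of $\Omega\cap B(z,r)$ are joined in $\Omega$ by a curve of length less than $2Ar$. This curve lies in $B(z,(A+1)r)$, so $\Omega$ is $(A+1)$-LLC-1.

For weak LLC-2 we use only the John property. Let $c=2A+1$, $z\in\Omega$, $r\ge c\,\dO(z)$ and $\rho(x,z),\rho(y,z)>r$. If a double $A$-cone curve from $x$ to $y$ contained a point $w$ with $\rho(w,z)\le r/c$, then
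\[
r-\frac rc<\min\{\rho(x,w),\rho(y,w)\}\le A\,\dO(w)\le\frac{2Ar}{c},
\]
contrary to the choice of $c$.

\smallskip
(2) $\Rightarrow$ (4) and (3) $\Rightarrow$ (4), for geodesic $(\Omega,k)$: This is Lemma \ref{lem:tomid}.

\smallskip
(4) $\Rightarrow$ (1): Let $\psi$ and $L$ be the given data. Let $c$ be the LLC-1 constant if $\rho=d$, and let $c=1$ if $\rho=\sigma$. We show that $\Omega$ is $A$-uniform with respect to $\rho$, where
\[
A=12c\,e^{2L+2M},\qquad M=\psi(12e^{4L})+1.
\]
Fix distinct $x,y\in\Omega$. By Lemma \ref{lem:local}, we may assume that $\dO(x)\le2\rho(x,y)$. Put $R=2c\rho(x,y)$. By LLC-1, or by the definition of $\sigma$, there is a curve $\alpha$ from $x$ to $y$ in $\Omega$ such that
\begin{equation}\label{eq:start}
\rho(x,\cdot)<R\ \text{ on }\alpha,\qquad\text{and}\qquad\dO(x)\le R.
\end{equation}
Apply Lemmas \ref{lem:lift} and \ref{lem:glue} with $r=R$. If $I=\emptyset$, we are done. So let $I=\{p,\dots,q\}$.

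By \eqref{eq:drift} and \eqref{eq:start}, both $\rho(x,x_i)$ and $t_i$ are at most $(2+3e^{2L})R\le4e^{2L}R$. By \eqref{eq:link}, every link then lies within $\rho$-distance $4e^{2L}R+4e^{3L}R\le6e^{3L}R$ of $x$. Moreover, $\dO\ge e^{-L}R$ on $\gamma_{p+1}\cdots\gamma_q$. Naturality, applied to this curve if $p<q$, gives $k(x_p,x_q)<M$.

Choose a curve $\beta$ from $x_p$ to $x_q$ with $\ell_k(\beta)<M$. By \eqref{eq:basic},
\[
\ell(\beta)\le4e^{2L+M}R\quad\text{and}\quad\dO\ge e^{-M}R\ \text{ on }\beta.
\]
Thus Lemma \ref{lem:glue}(b) applies with $\mu=e^{-M}R$ and $\lambda\le6e^{2L+M}R$. It gives a double $6e^{2L+2M}$-cone curve from $x$ to $y$ of length at most $12c\,e^{2L+M}\rho(x,y)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{thm:sharp}]
Let $\rho$, $c$, $x$, $y$, $R$ and $\alpha$ be as in the last part of the preceding proof, so that \eqref{eq:start} holds. If $\dO<R$ throughout $\Omega$, then Lemma \ref{lem:glue}(a) with $r=R$ gives the required curve. So assume that $\dO\ge R$ somewhere. This time we apply Lemmas \ref{lem:lift} and \ref{lem:glue} with the smaller threshold
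\[
r=\tfrac13e^{-2L}R.
\]
Again we may assume that $I=\{p,\dots,q\}$ is nonempty. By \eqref{eq:drift}, \eqref{eq:start} and \eqref{eq:link},
\[
d(x,x_i)<2R,\qquad t_i<3R,\qquad\ell(\gamma_i)\le3e^LR.
\]

For $i\in I$, let $x_i^*$ be the point given by Lemma \ref{lem:ascent}. It lies in $B(x,7LR)$. By Lemma \ref{lem:doubling}, this ball is covered by $N\le(56L)^{\log_2Q}$ balls of radius $R/4$. Label each $i\in I$ by one of these balls that contains $x_i^*$.

If $i$ and $j$ have the same label, then $d(x_i^*,x_j^*)<R/2$. By Lemma \ref{lem:local}, the points $x_i^*$ and $x_j^*$ are joined by a curve of length at most $R$ on which $\dO\ge R/2$. Hence $x_i$ and $x_j$ are joined by a curve of length at most $11LR$ on which $\dO\ge e^{-L}r$. Call this curve a \emph{bridge}.

We construct $\beta$ as follows. Start with $i=p$, and go by a bridge from $x_i$ to $x_j$, where $j$ is the last index in $I$ with the same label as $i$. If $j=q$, stop. Otherwise follow the link $\gamma_{j+1}$ and repeat with $i=j+1$. No label is used twice, so
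\[
\ell(\beta)\le N(11L+3e^L)R\le8e^LNR,
\]
and $\dO\ge e^{-L}r$ on $\beta$. Thus Lemma \ref{lem:glue}(b) applies with $\mu=\frac13e^{-3L}R$ and $\lambda\le9e^LNR$. We obtain a double $27e^{4L}N$-cone curve from $x$ to $y$ of length at most $18c\,e^LN\rho(x,y)$.

Therefore $\Omega$ is $cA_0$-uniform with respect to $\rho$. In particular, $\mathcal A(L,Q)\le A_0$, which gives the upper bound in \eqref{eq:sharp}.
\end{proof}

\section{Examples and sharpness}\label{sec:examples}

\subsection{Proof of Theorem \ref{thm:counter}}

We deform the universal cover of the punctured plane so that geodesics always gain by moving away from the puncture. Put
\[
\omega(h)=1+\frac1{1+e^h}.
\]
This function is strictly decreasing, with values in $(1,2)$. Let $\Omega=\IR^2$, with coordinates $(\theta,h)$, carry the length metric $d$ of the continuous Finsler structure
\[
ds=e^h\max\{|dh|,\ \omega(h)|d\theta|\}.
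\]
Let $X$ be its completion. Then $X$ is a length space and $\sigma=d$ on $\Omega$. We have
\begin{equation}\label{eq:pinch}
|e^h-e^{h'}|\le d\big((\theta,h),(\theta',h')\big)\le e^h+e^{h'}.
\end{equation}
For the upper bound, descend vertically to a very negative level, move horizontally, and ascend.

By \eqref{eq:pinch}, $e^h$ converges along every Cauchy sequence. If the limit is positive, the sequence converges in $\Omega$, since $ds$ is comparable to the Euclidean length element on horizontal strips. All sequences with $e^h\to0$ define one and the same point $o$. Hence $X=\Omega\cup\{o\}$ and $\dO(\theta,h)=e^h$.

It follows that $k$ has the length element $\max\{|dh|,\omega(h)|d\theta|\}$. So $(\Omega,k)$ is a length space which is bi-Lipschitz equivalent to the Euclidean plane. It is therefore proper and geodesic. It is not Gromov hyperbolic, because hyperbolicity of geodesic spaces is invariant under quasi-isometries. The points $(0,0)$ and $(\theta,0)$ have $\dO=1$, inner distance at most $2$, and quasihyperbolic distance at least $|\theta|$. By \eqref{eq:kj}, $\Omega$ is not inner uniform. This proves (3).

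Next, let $\gamma(s)=(\theta(s),h(s))$, $0\le s\le T$, be a quasihyperbolic geodesic from $(\theta_0,h_0)$ to $(\theta_1,h_1)$, parametrized by quasihyperbolic length. Then $|h'|\le1$ and $|\theta'|\le1/\omega(h)$ almost everywhere. For $\tau\ge|h_1-h_0|$, put
\[
H_\tau(s)=\min\{h_0+s,\ h_1+\tau-s\},\qquad
\Phi(\tau)=\int_0^\tau\frac{ds}{\omega(H_\tau(s))}.
\]
Clearly $h\le H_T$. We claim that $h=H_T$.

If not, then $T>|h_1-h_0|$. Since $1/\omega$ is strictly increasing, we also have
\[
|\theta_1-\theta_0|\le\int_0^T\frac{ds}{\omega(h(s))}<\Phi(T).
\]
As $\Phi$ is continuous, there is $\tau$ with $|h_1-h_0|<\tau<T$ and $|\theta_1-\theta_0|<\Phi(\tau)$. The curve
\[
s\mapsto\Big(\theta_0+\frac{\theta_1-\theta_0}{\Phi(\tau)}\int_0^s\frac{du}{\omega(H_\tau(u))},\ H_\tau(s)\Big),\qquad0\le s\le\tau,
\]
has the same end points as $\gamma$ and quasihyperbolic length $\tau<T$. This contradiction proves the claim.

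If $s$ belongs to the increasing part of $H_T$, then
\[
\ell(\gamma|_{[0,s]})=\int_0^se^{h_0+u}\,du<e^{h(s)}=\dO(\gamma(s)).
\]
On the decreasing part, the same bound holds for $\gamma|_{[s,T]}$. This proves (1).

Finally, $\Omega$ is $2$-LLC-1 because $\sigma=d$. Ball separation and weak LLC-2 follow from (1), as in the first part of the proof of Theorem \ref{thm:main}. The midpoint condition follows from Lemma \ref{lem:tomid}(a). This proves (2). \qed

\subsection{The lower bound in Theorem \ref{thm:sharp}}

Each of the two terms in \eqref{eq:sharp} comes from one example.

\begin{exam}\label{ex:tunnel}
There is an absolute constant $Q_0$ with the following property. For each integer $n\ge20$, some $Q_0$-doubling length space contains a $2$-LLC-1 domain $\Omega$, with $(\Omega,k)$ geodesic, which is quasihyperbolic $(n+1)$-John, satisfies the $L$-midpoint condition for all $L\ge n+2$, and is not $A$-uniform for any $A<\frac14e^{n/5}$.
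\end{exam}

\begin{proof}
Put $D=(3/2)^n-2$. Take a circle $S$ of length $n+2D$, and identify an arc $E\subset S$ of length $n$ with $[0,n]$. At each of the points $0,1,\dots,n$ attach a segment of length $1$, which we call a \emph{spike}. Let $X$ be this graph with its path metric, and let $\Omega$ be $X$ without the free tips of the spikes.

For $r\le\diam X$, the total length of a ball of radius $r$ is comparable to $r$, with absolute constants. So $X$ is $Q_0$-doubling. Also $\sigma=d$, so $\Omega$ is $2$-LLC-1.

On a spike, $\dO$ is the distance to its tip. On $S$, it is $1$ plus the distance to $\{0,\dots,n\}$. Thus $(\Omega,k)$ is a circle with rays attached, and
\[
\ell_k(S\setminus E)=2\log(1+D)<2n\log\tfrac32=\ell_k(E)<n.
\]
A quasihyperbolic geodesic $\gamma$ either lies in one spike, or consists of an arc $J\subset S$ and at most two pieces of spikes. In the latter case $\ell_k(J)\le\frac12\ell_k(S)<\ell_k(E)$. Hence $\ell_k(J)<n$ and $E\not\subset J$.

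Let $z\in\gamma$. If $z\notin S$, or if $\gamma$ lies in one spike, then an end point of $\gamma$ lies between $z$ and the tip. So the cone condition holds at $z$ with constant $1$. If $z\in J$, a point of $E\setminus J$ can be reached from $z$ along $S$ within length $\dO(z)-1+n$, and an end point of $J$ is passed on the way. So one of the two subarcs of $\gamma$ determined by $z$ has length at most $\dO(z)+n\le(n+1)\dO(z)$. Thus $\Omega$ is quasihyperbolic $(n+1)$-John.

Now let $\gamma$ join $x$ and $y$, where $n+2\le L\le k(x,y)<2L$. Let $m$ be its quasihyperbolic midpoint, and put $t=\min\{\dO(x),\dO(y)\}$. If $m\notin S$, then $\dO(m)\ge e^{L/2}t$. If $m\in S$, then one of the pieces of spikes in $\gamma$ has quasihyperbolic length at least $1$, so $\dO(m)\ge1\ge et$. This proves the midpoint condition.

Finally, put $s=\sqrt D$, so that $n\le s\le D/2$. Let $x,y\in S\setminus E$ be the two points at distance $s$ from $E$. Then $d(x,y)\le3s$. Suppose that $\Omega$ is $A$-uniform, and take a corresponding curve from $x$ to $y$. It covers one of the two arcs of $S$ between these points. If it covers $E$, the cone condition at $0\in E$ gives $A\ge s$. Otherwise its length is at least $2D-2s\ge s^2$, and $A\ge s/3$. In both cases $A\ge\frac14e^{n/5}$.
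\end{proof}

In the second example, one face of a thin wedge is wound around tori of many sizes, in the spirit of Assouad's embedding \cite{As}.

\begin{exam}\label{ex:wedge}
For all integers $M,n\ge2$, some $37^{2n+4}$-doubling length space contains a domain $\Omega$, with $(\Omega,k)$ geodesic, which is $17M$-LLC-1 and $4M$-inner uniform, satisfies the $L$-midpoint condition for all $L\ge(24M)^6$, and is not $A$-uniform for any $A<\frac12M^n$.
\end{exam}

\begin{proof}
Give $S=[0,M^n]\times[1,\infty)$ and $Z=\IR\times\mathbb C^{n+1}$ the maximum norms. Define $F:S\to Z$ by
\[
F(s,t)=\big(t,g_0(s,t),\dots,g_n(s,t)\big),\qquad g_j(s,t)=\tfrac12\min\{t,M^j\}\,e^{\mathrm is/M^j}.
\]
Each $g_j$ is $\frac12$-Lipschitz in each variable, so $F$ is $1$-Lipschitz. For $z=(s,t)$ and $z'=(s',t')$ in $S$, write $\Delta=\|F(z)-F(z')\|$. We claim that
\begin{equation}\label{eq:dich}
\|z-z'\|\le4\Delta\qquad\text{or}\qquad\max\{t,t'\}\le4M\Delta.
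\end{equation}
Assume that $t\ge t'$, and note that $t-t'\le\Delta$. Let $j\ge0$ be the least index with $|s-s'|\le M^j$. Since $|e^{\mathrm iv}-1|\ge\frac34|v|$ for $|v|\le1$,
\[
\tfrac38\min\{t,M^j\}\frac{|s-s'|}{M^j}\le|g_j(s,t)-g_j(s',t)|\le\Delta+\tfrac12(t-t')\le\tfrac32\Delta.
\]
If $t\ge M^j$, this gives $|s-s'|\le4\Delta$. Otherwise $j\ge1$ and $|s-s'|>M^{j-1}$, so it gives $t\le4M\Delta$. This proves \eqref{eq:dich}.

Consider the convex set
\[
\Omega=\{(z,u):z=(s,t)\in S,\ 0<u\le t/M\}
\]
with the norm $\|z\|+|u|$. Let $X=\Omega\sqcup Z$ be obtained by gluing each point $(z,0)$ of its closure to $F(z)$. As $F$ is $1$-Lipschitz, the resulting length metric $d$ is the norm distance on $Z$. For $P=(z,u)$ and $P'=(z',u')$ in $\Omega$ and $\zeta\in Z$, it is given by
\[
d(P,\zeta)=u+\|F(z)-\zeta\|,\qquad
d(P,P')=\min\{\|z-z'\|+|u-u'|,\ u+u'+\Delta\}.
\]
Thus $\Omega$ is a domain in $X$, $\dO(z,u)=u$, and $\sigma$ is the norm distance on $\Omega$. By \eqref{eq:basic}, closed $k$-balls are compact, so $(\Omega,k)$ is geodesic.

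\smallskip
\emph{Doubling.} Give $Z\times\IR$ the norm $\|\zeta\|+|u|$. Define $G:X\to Z\times\IR$ by $G(z,u)=(F(z),u)$ and $G(\zeta)=(\zeta,0)$. This map is $1$-Lipschitz, and it preserves the distance of two points if one of them lies in $Z$. For $P,P'\in\Omega$, the first case of \eqref{eq:dich} gives $d(P,P')\le4\Delta+|u-u'|$. The second gives $u+u'\le8\Delta$, and hence $d(P,P')\le9\Delta$. So $G$ maps an $r/2$-separated subset of a ball of radius $r$ to an $r/18$-separated subset of a ball of radius $r$, in a normed space of real dimension $2n+4$. Comparing volumes, we find at most $37^{2n+4}$ points.

\smallskip
\emph{LLC-1.} Let $\eta=d(P,P')\ge\Delta+|u-u'|$. In the first case of \eqref{eq:dich}, the segment $[P,P']\subset\Omega$ has length at most $4\eta$. In the second case, $T=\max\{t,t'\}\le4M\eta$. Along the segment, the coordinate $u$ and all $|g_j|$ are at most $T/2$, so its $d$-diameter is at most $2T\le8M\eta$. Hence $\Omega$ is $17M$-LLC-1.

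\smallskip
\emph{Inner uniformity.} In the coordinates $(s,t,u)$, let $V=(0,M,1)$, and put $\lambda=\sigma(P,P')$. The polygonal path with vertices $P$, $P+\lambda V$, $P'+\lambda V$, $P'$ lies in $\Omega$ and has length $(2M+3)\lambda\le4M\lambda$. On its first and last segments, the length from the corresponding end point is at most $(M+1)\dO$. On the middle segment, $\dO\ge\lambda$. So $\Omega$ is $4M$-inner uniform. Since $4(100(4M)^3)^2\le(24M)^6$, Lemma \ref{lem:GO}(b) gives the midpoint condition.

\smallskip
Finally, the points $P=(0,1,1/M)$ and $P'=(M^n,1,1/M)$ satisfy $d(P,P')\le2$ and $\sigma(P,P')=M^n$.
\end{proof}

\begin{proof}[Proof of the lower bound in \eqref{eq:sharp}]
Let $L$ and $Q$ exceed a sufficiently large absolute constant. Example \ref{ex:tunnel} with $n=\lfloor L\rfloor-2$ gives
\[
\log\mathcal A(L,Q)\ge\tfrac15(L-3)-\log8\ge\tfrac1{10}L.
\]
Example \ref{ex:wedge} with $M=\lfloor L^{1/6}/24\rfloor$ and $n=\lfloor\frac12\log_{37}Q\rfloor-2$ gives
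\[
\log\mathcal A(L,Q)\ge(n-1)\log M-\log34\ge\tfrac1{100}\log L\log Q.
\]
Averaging the two estimates completes the proof of Theorem \ref{thm:sharp}.
\end{proof}

\begin{rem}
For $M=2$, the domains of Example \ref{ex:wedge} are $34$-LLC-1. By Lemma \ref{lem:GO}(a), they are quasihyperbolic John with a constant independent of $n$. Their uniformity constants are at least $2^{n-1}$, while $Q=37^{2n+4}$. So a power of $Q$ is unavoidable in \eqref{eq:new} as well.
\end{rem}

\appendix
\section{Proofs of the basic estimates}

\begin{proof}[Proof of Lemma \ref{lem:local}]
We may assume that $x\ne y$. Choose a curve $\gamma$ from $x$ to $y$ in $X$ with $\ell(\gamma)<\min\{2d(x,y),\frac12\dO(x)\}$. It does not meet $\partial\Omega$, so it lies in $\Omega$. On it we have $\dO\ge\frac12\dO(x)>\ell(\gamma)$. Hence it is a double $1$-cone curve, and $\ell_k(\gamma)<\min\{1,4d(x,y)/\dO(x)\}$. The last assertion follows from these bounds, \eqref{eq:basic} and the connectedness of $\Omega$.
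\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:cone}]
For $z\in\gamma$ and $s=\ell(\gamma[x,z])$, we have
\[
\dO(x)+s\le\dO(z)+2s\le3a\,\dO(z).
\]
Integration gives \eqref{eq:cone}. For \eqref{eq:kj}, take a double $A$-cone curve from $x$ to $y$ of length at most $A\rho(x,y)$, and apply \eqref{eq:cone} to its two halves.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:doubling}]
A maximal $R/2$-separated subset of a ball of radius $R$ gives a cover of that ball by at most $Q$ balls of radius $R/2$. Iterating $\lceil\log_2(R/s)\rceil$ times proves the first assertion.

Let $\alpha$ join $x$ and $y$ in $\Omega$, with $\min_\alpha\dO=t$ and $\diam\alpha=ut$. Cover $B(x,(u+1)t)$ by $N\le(8u+8)^{\log_2Q}$ open balls of radius $t/4$. By Lemma \ref{lem:local}, two points of $\alpha$ in the same ball have quasihyperbolic distance less than $1$. Since $\alpha$ is connected, there is a sequence of distinct balls of the cover, the first containing $x$ and the last containing $y$, in which consecutive balls share a point of $\alpha$. Thus $k(x,y)\le N$.
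\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:GO}]
Let $\gamma$ be a curve from $x$ to $y$ with $\ell_k(\gamma)\le k(x,y)+1$. By the triangle inequality, every subcurve satisfies the corresponding inequality. Let $w\in\gamma$ maximize $\dO$, put $s_j=2^j\dO(x)$, and choose $n\ge0$ with $s_n\le\dO(w)<s_{n+1}$. For $0\le j\le n$, let $z_j$ be the first point of $\gamma[x,w]$ with $\dO(z_j)=s_j$. Set $z_{n+1}=w$.

On $\beta_j=\gamma[z_j,z_{j+1}]$ we have $\dO\le2s_j$, and at its end points $\dO\ge s_j$. Writing $\lambda=\ell_k(\beta_j)$, we get $\ell(\beta_j)\le2s_j\lambda$. So \eqref{eq:kj} gives
\[
\lambda\le1+6A\log(1+2A\lambda)\le1+6A\sqrt{2A\lambda},
\]
whence $\lambda\le K$. For $z\in\beta_j$, it follows that
\begin{equation}\label{eq:dyadic}
\ell_k(\gamma[x,z])\le(j+1)K,\qquad\ell(\gamma[x,z])\le4Ks_j,\qquad\dO(z)\ge e^{-K}s_j.
\end{equation}
The same argument applies to the part of $\gamma$ between $y$ and $w$. The last two inequalities in \eqref{eq:dyadic} prove (a).

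For (b), let $4K^2\le L\le k(x,y)<2L$. Choose $\gamma$ as above with $\ell_k(\gamma)<2L$, and let $m$ bisect its quasihyperbolic length. Then $k(x,m)<L$ and $k(m,y)<L$. By symmetry, we may assume that $m\in\beta_j\subset\gamma[x,w]$. By \eqref{eq:dyadic}, $(j+1)K\ge L/2\ge2K^2$, and therefore
\[
\dO(m)\ge e^{-K}2^{2K-1}\dO(x)\ge2\dO(x).\qedhere
\]
\end{proof}

\end{document}
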